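\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\GKZ{{\rm GKZ}}
\def\Sol{{\rm Sol}}
\def\vol{{\rm vol}}
\def\tors{{\rm tors}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Aa{{\mathcal A}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[The rank of the better behaved GKZ system]{A short proof of the
rank theorem for the better behaved GKZ hypergeometric system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borisov and Horja proved that the local solution space of the better behaved
GKZ system has a filtration whose graded pieces are dual to those of the
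logarithmic Jacobian ring. In particular, its dimension does not depend on
the parameter. We give a short proof modeled on the binomial series: the
Taylor coefficients of a solution obey a first order matrix recursion with
polynomial entries and arbitrary initial values. The Cohen--Macaulay
property behind the recursion is proved as well, by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Gelfand, Kapranov and Zelevinsky \cite{GKZ} attached a system of linear
differential equations to a configuration of lattice points and a parameter
$\beta$. For most $\beta$ its rank is the normalized volume of the convex
hull $\Delta$ of the points, see Adolphson \cite{A}. At special parameters
the rank can be larger. Matusevich, Miller and Walther \cite{MMW} showed
that such parameters exist exactly when the toric ring of the configuration
is not Cohen--Macaulay.

The \emph{better behaved} system of Borisov and Horja \cite{BH} has one
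unknown function for each element of the semigroup $K$ of integral points in
the cone over $\Delta$, and its ambient group $N$ may have torsion. Their
main theorem \cite[Theorem 3.8, Corollaries 3.4 and 3.9]{BH} identifies the
graded pieces of a natural filtration on the local solutions with the duals
of the graded pieces of the logarithmic Jacobian ring. As a result, the rank
is $\vol(\Delta)\cdot|\tors(N)|$ for every $\beta$. We reprove this theorem
in full: for all $\beta$, at every non-degenerate point, with torsion and
repeated points allowed, and for the interior of $K$ as well as for $K$.

The proof in \cite{BH} has three parts. A regular sequence in $\CC[K]$ is
imported from Borisov \cite{B}, after a reduction to the torsion-free case.
Formal solutions are built degree by degree, using the exactness of a dual
Koszul complex to remove the obstructions. Convergence comes from a separate
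study of the monomials of high degree in the Jacobian ideal. Later treatments
have wider aims and use more machinery. Mochizuki \cite{Mo} works with twisted
de Rham complexes, and Reichelt, Sevenheck and Walther \cite{RSW} with
Euler--Koszul homology. Fu \cite{Fu} obtains the rank for a lattice, without
a homogeneity assumption, from a de Rham complex of $D$-modules and
Kouchnirenko's methods.

Our argument needs no complexes, no connection and no reduction of torsion,
and it does not quote the Cohen--Macaulay property. Its one outside
ingredient is the existence of a regular triangulation. We first show that
$\CC[K]$ is a free module over a polynomial ring, by degenerating it to a
direct sum of polynomial rings. A basis of this module then turns the system
into the recursion \eqref{rec} below. The number of solutions, their
convergence and the filtration are all read off from this basis and this
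recursion.

Section \ref{sec:system} fixes the notation. Section \ref{sec:free}
constructs the basis, and section \ref{sec:sol} proves the theorem.
Section \ref{sec:comments} records two complements.

{\bf Sources of the ideas.}
The decomposition of the cone and the weights in section \ref{sec:free} are
those of Borisov's proof \cite{B} of Hochster's theorem \cite{Ho}. We shorten
that proof by taking the limit of the multiplication operators themselves,
which removes the need for a presentation by generators and relations.
Modules like our limit occur in Horja \cite{H}, and the use of a generic
shift and generic heights to show that a determinant is nonzero is familiar
from Canny and Emiris \cite{CE}. The operators $D_j$ of section \ref{sec:sol}
go back to Dwork and are used in \cite{A,Ba}. The freeness of $\CC[K]$ over
them appears in \cite[section 5]{BH}, where it comes after the main theorem
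and is linked to analytic solutions by the earlier convergence proof.
The recursion \eqref{rec} is a contiguity relation; see \cite{MT} for
contiguity matrices whose entries are rational in the parameters. The point
added here is that, in a free basis, the entries are polynomials with degree
bounds that give convergence at once.

\section{The system and the logarithmic Jacobian ring}\label{sec:system}

Let $N$ be a finitely generated abelian group of rank $d$, let
$\pi:N\to N\otimes\RR$ be the natural map, and let $\mu_1,\ldots,\mu_d$ be a
basis of $M={\rm Hom}(N,\ZZ)$. Fix a tuple $\Aa=(v_1,\ldots,v_n)$ in $N$ whose
image spans $N\otimes\RR$, and suppose that some $\deg\in M$ equals $1$ on
every $v_i$. For $l\in\ZZ_{\geq0}^n$ we write $l\cdot v=\sum_i l_iv_i$.

Let $\Delta$ be the convex hull of the $\pi(v_i)$, and let $K_\RR$ be the cone
over it. Volume is normalized so that a simplex with $d$ linearly independent
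vertices $\pi(v_i)$ has volume equal to the index in $\pi(N)$ of the subgroup
they generate. Denote by $K$ and $K^\circ$ the preimages in $N$ of $K_\RR$ and
of its interior.

Throughout, $S$ is either $K$ or $K^\circ$, and $V=\CC[S]$ is the
$\CC[K]$-module with basis $[c]$, $c\in S$. The function $\deg$ grades it by
finite-dimensional spaces $V_k$, $k\geq 0$.

\begin{definition}[\cite{BH}]
For $\beta\in N\otimes\CC$, the system $\GKZ(\Aa,S;\beta)$ on functions
$\Phi_c(z_1,\ldots,z_n)$, $c\in S$, is
\begin{equation}\label{gkz}
\partial_i\Phi_c=\Phi_{c+v_i},\qquad
\sum_{i=1}^n\mu_j(v_i)z_i\partial_i\Phi_c=\mu_j(\beta-c)\Phi_c,
\end{equation}
for all values of the indices. We write $\Sol_x$ for the space of germs at
$x\in\CC^n$ of solutions whose components are holomorphic on a common
neighborhood of $x$. Its subspace $F_k$ consists of the solutions with
$\Phi_c(x)=0$ whenever $\deg c<k$.
\end{definition}

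\begin{definition}[\cite{BH}]
For $x\in\CC^n$ put
$$
f=\sum_i x_i[v_i],\qquad f_j=\sum_i x_i\mu_j(v_i)[v_i],\qquad
R(f,S)=V\Big/\sum_{j=1}^d f_jV.
$$
The graded ring $R(f,K)$ is the \emph{logarithmic Jacobian ring}. The point
$x$ is \emph{non-degenerate} (for $S$) if $f_1,\ldots,f_d$ is a regular
sequence on $V$.
\end{definition}

\begin{example}\label{binomial}
Let $N=\ZZ$, $\Aa=(1)$, $S=K$ and $x\neq0$. The values $\lambda_w=\Phi_w(x)$
satisfy $\lambda_{w+1}=x^{-1}(\beta-w)\lambda_w$, with $\lambda_0$ arbitrary.
Each of the first $m$ steps multiplies by a factor of size at most $Cm$, so
$|\lambda_m|\leq(Cm)^m|\lambda_0|$. Hence $\sum_m\lambda_m(z-x)^m/m!$ converges
near $x$. It is the binomial series of $\lambda_0(z/x)^\beta$. In the general
case $\lambda_w$ will be replaced by a vector.
\end{example}

\section{The semigroup ring as a free module}\label{sec:free}

For $\alpha\in\ZZ_{\geq0}^d$ write
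$f^\alpha=f_1^{\alpha_1}\cdots f_d^{\alpha_d}$. We call a subset $B\subset S$ a
\emph{frame} at $x$ if the elements $f^\alpha[b]$, for
$\alpha\in\ZZ_{\geq0}^d$ and $b\in B$, form a basis of $V$.

\begin{proposition}\label{generic}
There is a subset $B\subset S$ of cardinality $\vol(\Delta)\cdot|\tors(N)|$
which is a frame at all points of a nonempty Zariski open subset of $\CC^n$.
\end{proposition}

\begin{proof}
Choose generic real heights $h_1,\ldots,h_n$. The lower faces of the convex
hull of the points $(\pi(v_i),h_i)$ give a regular triangulation of $\Delta$,
see \cite[Chapter 7]{GKZbook}. We view its maximal simplices as $d$-element
sets $\sigma$ of indices. Regularity means that for each $\sigma$ there is a
linear function $g_\sigma$ on $N\otimes\RR$ such that
\begin{equation}\label{regular}
g_\sigma(\pi(v_i))\leq h_i,\quad\text{with equality if and only if }i\in\sigma.
\end{equation}

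Take a small generic vector $\delta$ in the interior of $K_\RR$ if $S=K$, and
in the interior of $-K_\RR$ if $S=K^\circ$. The cone $K_\RR$ is defined by
finitely many inequalities $\mu\geq0$ with $\mu\in M$, and we may assume
$0<|\mu(\delta)|<1$ for each of them. Then $c\in S$ if and only if
$\pi(c)+\delta\in K_\RR$. By genericity, no point of $\pi(N)+\delta$ lies on
a hyperplane spanned by some of the $\pi(v_i)$. So each $c\in S$ determines a
unique maximal simplex $\sigma(c)$ with
$$
\pi(c)+\delta=\sum_{i\in\sigma(c)}a_i\pi(v_i),\qquad a_i>0.
$$
Let $B$ be the set of $c\in S$ for which all $a_i<1$. Taking integer parts of
the $a_i$ gives
\begin{equation}\label{tiling}
S=\bigsqcup_{b\in B}\Big(b+\sum_{i\in\sigma(b)}\ZZ_{\geq0}v_i\Big).
\end{equation}
The $b\in B$ with $\sigma(b)=\sigma$ form a set of coset representatives for
$N/\sum_{i\in\sigma}\ZZ v_i$, a group of order $\vol(\sigma)\cdot|\tors(N)|$.
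Thus $B$ has the stated cardinality. By \eqref{tiling}, the matrix expressing
the $f^\alpha[b]$ of degree $k$ in the monomial basis of $V_k$ is square. Its
determinant is a polynomial $P_k(x)$, and we claim that $P_k\neq0$.

Put $\psi(c)=\sum_{i\in\sigma(c)}a_ih_i=g_{\sigma(c)}(\pi(c)+\delta)$. For
any $i$, applying \eqref{regular} to $\tau=\sigma(c+v_i)$ gives
$$
\psi(c+v_i)=g_\tau(\pi(v_i))+\sum_{j\in\sigma(c)}a_jg_\tau(\pi(v_j))
\leq h_i+\psi(c).
$$
Equality holds exactly when $\{i\}\cup\sigma(c)\subseteq\tau$, that is, when
$i\in\sigma(c)$. Now set $x_i=t^{h_i}$ with $t>0$, and use the rescaled basis
$u_c=t^{\psi(c)}[c]$. Then
$$
x_i[v_i]\,u_c=t^{\,h_i+\psi(c)-\psi(c+v_i)}\,u_{c+v_i}.
$$
As $t\to0$, the matrix of $x_i[v_i]$ tends to that of the operator $T_i$ which
sends $u_c$ to $u_{c+v_i}$ if $i\in\sigma(c)$, and to $0$ otherwise. The piece
of \eqref{tiling} indexed by $b$ spans a copy $\CC[T_i:i\in\sigma(b)]\,u_b$ of
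a polynomial ring. On it the limits of $f_1,\ldots,f_d$ act as the linear forms
$\sum_{i\in\sigma(b)}\mu_j(v_i)T_i$, which differ from the variables by an
invertible linear substitution. Hence the limits of the $f^\alpha u_b$ form a
basis. It follows that $P_k(t^{h_1},\ldots,t^{h_n})\neq0$ for small $t$, as
claimed.

Finally, suppose that $P_k(x)\neq0$ for all $k\leq1+\max_{b\in B}\deg b$. The
span of the $f^\alpha[b]$ then contains every $[v_i][b]$, so it is stable under
every $[v_i]$. By \eqref{tiling} it is all of $V$. In each degree we have a
spanning family of the right size, hence a basis.
\end{proof}

\begin{corollary}\label{frames}
A point is non-degenerate if and only if it has a frame. In particular, a
generic point is non-degenerate. Every frame gives a basis of $R(f,S)$ and has
$\vol(\Delta)\cdot|\tors(N)|$ elements.
\end{corollary}

\begin{proof}
A frame $B$ is a free basis of $V$ over the polynomial ring in
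$f_1,\ldots,f_d$. So the $f_j$ form a regular sequence, $B$ gives a basis of
$R(f,S)$, and
\begin{equation}\label{hilbert}
\sum_{b\in B}q^{\deg b}=(1-q)^d\sum_k(\dim V_k)\,q^k.
\end{equation}
The right side is independent of $x$, so every frame has the cardinality found
in Proposition \ref{generic}.

Conversely, let $x$ be non-degenerate, and choose any $B\subset S$ giving a
basis of $R(f,S)$. The $f^\alpha[b]$ span $V$, by induction on the degree.
Dividing by a nonzerodivisor of degree one multiplies the Hilbert series by
$1-q$, so \eqref{hilbert} holds. This spanning family therefore has the right
size in each degree.
\end{proof}

\section{The recursion and the space of solutions}\label{sec:sol}

Fix a non-degenerate point $x$ and a frame $B$ at $x$. Define operators on $V$
by
$$
D_j[c]=f_j[c]+\mu_j(c)[c],\qquad 1\leq j\leq d.
$$
They commute, since
$$
D_jD_k[c]=\Big((f_j+\mu_j(c))(f_k+\mu_k(c))
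+\sum_ix_i\mu_j(v_i)\mu_k(v_i)[v_i]\Big)[c]
$$
is symmetric in $j$ and $k$. A polynomial function $p$ on $N\otimes\CC$ is a
polynomial in the $\mu_j$. We write $p(D)$ and $p(D-w)$ for the results of
replacing $\mu_j$ by $D_j$ and by $D_j-\mu_j(w)$, respectively. For $w\in K$
the definition gives $[w]D_j=(D_j-\mu_j(w))[w]$, and therefore
\begin{equation}\label{shift}
[w]\,p(D)=p(D-w)\,[w].
\end{equation}

The element $D^\alpha[b]$ equals $f^\alpha[b]$ plus terms of lower degree. So
the $D^\alpha[b]$ with $|\alpha|+\deg b\leq k$ form a basis of
$V_0\oplus\cdots\oplus V_k$. In particular, for each $c\in S$ there are
polynomials $p_{c,b}$ with
\begin{equation}\label{expand}
[c]=\sum_{b\in B}p_{c,b}(D)[b],\qquad \deg p_{c,b}\leq\deg c-\deg b,
\end{equation}
where $p_{c,b}=0$ if the bound is negative.

Let $L_\beta$ be the space of linear maps $\lambda:V\to\CC$ such that
$\lambda\circ D_j=\mu_j(\beta)\lambda$ for all $j$. In terms of
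$\lambda_c=\lambda([c])$, this condition reads
\begin{equation}\label{atx}
\sum_i\mu_j(v_i)x_i\lambda_{c+v_i}=\mu_j(\beta-c)\lambda_c.
\end{equation}

\begin{lemma}\label{formal}
The map $\lambda\mapsto(\lambda_b)_{b\in B}$ is an isomorphism from $L_\beta$
to $\CC^B$. For $\lambda\in L_\beta$, $c\in S$ and $w\in K$ we have
\begin{equation}\label{rec}
\lambda_{c+w}=\sum_{b\in B}p_{c,b}(\beta-w)\,\lambda_{b+w}.
\end{equation}
\end{lemma}

\begin{proof}
On the basis $D^\alpha[b]$, membership in $L_\beta$ says precisely that
$\lambda(D^\alpha[b])=\lambda_b\prod_j\mu_j(\beta)^{\alpha_j}$. This proves the
first assertion. For the second, multiply \eqref{expand} by $[w]$, use
\eqref{shift}, and apply $\lambda$.
\end{proof}

As $c$ runs over $B+v_i$, formula \eqref{rec} carries the vector
$(\lambda_{b+w})_{b\in B}$ to $(\lambda_{b+w+v_i})_{b\in B}$. We can now argue
as in Example \ref{binomial}.

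\begin{proposition}\label{converge}
Setting $\lambda_c=\Phi_c(x)$ defines an isomorphism $\Sol_x\to L_\beta$.
\end{proposition}

\begin{proof}
Evaluating \eqref{gkz} at $x$ gives \eqref{atx}. The map is injective, because
the Taylor series of a solution is
\begin{equation}\label{taylor}
\Phi_c(z)=\sum_{l\in\ZZ_{\geq0}^n}\lambda_{c+l\cdot v}\,\frac{(z-x)^l}{l!}.
\end{equation}
For surjectivity, take $\lambda\in L_\beta$ and define $\Phi_c$ by
\eqref{taylor}. After scaling we may assume that $|\lambda_b|\leq1$ for all
$b\in B$.

For $m\geq1$ and $w\in K$ put
$\Lambda_m(w)=\max_{b\in B}m^{-\deg b}|\lambda_{b+w}|$. If $w$ is a sum of at
most $m$ of the $v_i$, then $\beta-w=O(m)$. By \eqref{expand}, the finitely
many polynomials $p_{b+v_i,b'}$ with $b,b'\in B$ then satisfy
$p_{b+v_i,b'}(\beta-w)=O(m^{1+\deg b-\deg b'})$. So \eqref{rec} gives
\begin{equation}\label{step}
\Lambda_m(w+v_i)\leq Cm\,\Lambda_m(w)
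\end{equation}
for such $w$, with $C>0$ independent of $m$, $w$ and $i$. Starting from
$\Lambda_m(0)\leq1$, we get $|\lambda_{b+l\cdot v}|\leq m^{\deg b}(Cm)^m$ for
$|l|=m$. With $\rho=\sum_i|z_i-x_i|$, the absolute values of the terms of
order $m$ in $\Phi_b$ add up to at most
$$
m^{\deg b}(Cm)^m\frac{\rho^m}{m!}\leq m^{\deg b}(eC\rho)^m.
$$
Hence the series $\Phi_b$, $b\in B$, converge on $U=\{\rho<1/(eC)\}$. Since the
$f^\alpha[b]$ span $V$, every $c\in S$ has the form $b+l\cdot v$, and
$\Phi_c=\partial^l\Phi_b$ converges on $U$ too.

The equations $\partial_i\Phi_c=\Phi_{c+v_i}$ are clear from \eqref{taylor}.
For fixed $j$, the functions
$E_c=\sum_i\mu_j(v_i)z_i\Phi_{c+v_i}-\mu_j(\beta-c)\Phi_c$ satisfy
$\partial_iE_c=E_{c+v_i}$, and they all vanish at $x$ by \eqref{atx}. Their
Taylor series are thus zero, and $\Phi$ solves \eqref{gkz}.
\end{proof}

\begin{theorem}[Borisov--Horja]\label{main}
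Let $S$ be $K$ or $K^\circ$, let $\beta\in N\otimes\CC$, and let $x$ be any
non-degenerate point, for instance a generic one. For every $k\geq0$,
evaluation at $x$ induces a natural isomorphism
$$
F_k/F_{k+1}\cong\big(R(f,S)_k\big)^\vee.
$$
Moreover,
$$
\dim\Sol_x=\dim R(f,S)=\vol(\Delta)\cdot|\tors(N)|.
$$
\end{theorem}

\begin{proof}
We have $\Sol_x\cong L_\beta\cong\CC^B$, so the dimensions are given by
Corollary \ref{frames}. Identify $\Sol_x$ with $L_\beta$. If $\lambda\in F_k$
and $\deg c=k-1$, then $\lambda(f_j[c])=\mu_j(\beta-c)\lambda_c=0$. Restriction
to $V_k$ therefore defines a map $F_k\to(R(f,S)_k)^\vee$. It involves no
choices, and its kernel is $F_{k+1}$.

The elements of $B$ of degree $k$ give a basis of $R(f,S)_k$. By Lemma
\ref{formal} we may prescribe $\lambda$ arbitrarily on them, and set it to zero
on the rest of $B$. Then \eqref{rec} with $w=0$ gives $\lambda_c=0$ for
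$\deg c<k$, since $p_{c,b}=0$ when $\deg b>\deg c$. Thus $\lambda\in F_k$, and
the map is surjective.
\end{proof}

\section{Further comments}\label{sec:comments}

The proof supplies a basis of solutions for all parameters at once. For
$b\in B$, let
$$
\Phi_c^{\,b}(z;\beta)=\sum_{l\in\ZZ_{\geq0}^n}
p_{c+l\cdot v,\,b}(\beta)\,\frac{(z-x)^l}{l!},\qquad c\in S.
$$
These solutions correspond to the standard basis of $\CC^B$, and the
polynomials $p_{c,b}$ were defined without reference to $\beta$. Once
$m\geq\max_j|\mu_j(\beta)|$, the constant in \eqref{step} can be taken
independent of $\beta$. So these functions are holomorphic on
$U\times(N\otimes\CC)$ for a single neighborhood $U$ of $x$.

We defined non-degeneracy separately for $K$ and $K^\circ$ in order to stay
within linear algebra. A point that is non-degenerate for $K$ is in fact
non-degenerate for $K^\circ$. Indeed, Proposition \ref{generic} shows that
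$\CC[K^\circ]$ is a finitely generated Cohen--Macaulay $\CC[K]$-module of
dimension $d$. If $R(f,K)$ is finite-dimensional, then so is $R(f,K^\circ)$,
and a homogeneous system of parameters of a graded Cohen--Macaulay module is a
regular sequence on it \cite[section 2.1]{BrH}. This fact was not used above.

\end{document}
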